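\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\un}{\underline}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{On extensions between Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
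Morphisms between Bott--Samelson bimodules form a free module over the polynomial ring, with Libedinsky's light leaves as a basis. We study the same question for all Ext groups. We determine exactly the Coxeter systems and reflection faithful representations for which these groups are free. For finite groups of invertible order, light leaves give explicit generators in every cohomological degree. In types $A$, $B$ and $I_2$ they give a basis, also in odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In 1992 Soergel \cite{S1} introduced a category of bimodules over a polynomial ring $R$ which categorifies the Hecke algebra of a Coxeter system $(W,S)$. He later proved that its morphism spaces are free $R$-modules \cite{S3}. In 2007 Libedinsky found a basis of these modules, the light leaves \cite[Th.~5.1]{L1}. His theorem has since been extended to double leaves \cite{L2}, to much more general realizations \cite{EW,A,Ha} and to singular Soergel bimodules \cite{EKLP}. All these results concern Hom.

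The morphism space is the degree zero part of $\Ext^*_{R\otimes R}(B,B')$. The higher groups are those from which Khovanov builds triply graded link homology \cite{K}, and much less is known about them. They are free in type $A$ (Rasmussen \cite{R}), for Weyl groups in characteristic zero (Webster and Williamson \cite{WW}), and for dihedral groups in characteristic zero (Li \cite{Li}, who also gives bases).

One would like all the Ext groups to be free, for every Coxeter system, with a basis made of light leaves. We settle the question of freeness completely, under the hypotheses of \cite{L1}: a reflection faithful representation in characteristic $p\neq2$. By Theorem \ref{free}, all the Ext groups are free if and only if every component of $W$ is finite or infinite dihedral, the simple coroots are linearly independent, and $p$ avoids a short list of torsion primes. The positive cases include $H_3$ and $H_4$, where the character sheaves of \cite{WW} are not available, and the Weyl groups in odd characteristic outside that list.

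As for bases, Theorem \ref{basis} extends the light leaves basis to every cohomological degree in types $A$, $B$ and $I_2$. Theorem \ref{gen} gives closed formulas for generators for every finite group of invertible order. In types $D$, $E$, $F$, $H$ a subset of these generators is a basis, but we have no combinatorial rule which selects it. Nor do we identify the graded ranks in types $H_3$ and $H_4$ with Gomi's trace.

In Section 2 we recall the results of Soergel that we need and discuss earlier work. In Section 3 we pose the problem and prove four lemmas. In Section 4 we construct light leaves which start and end at a given element of $W$. In Section 5 we state the theorems and prove the positive results. The main step realizes the Ext groups as a direct summand of the Hochschild homology of a category of bimodules. In Section 6 we show that freeness fails in all the remaining cases. For non-affine infinite groups the reason is that they are not amenable. Section 7 gives an application to Soergel modules.

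\section{Soergel bimodules}

\subsection{The representation}\label{cartan}
Let $(W,S)$ be a Coxeter system of finite rank $n$, with set of reflections $T$. Let $V$ be a representation of dimension $r$ over a field $k$ of characteristic $p\ne 2$, possibly zero. We assume that $V$ is \emph{reflection faithful}: it is faithful, and the elements whose fixed space is a hyperplane are exactly those of $T$. Our results are insensitive to field extension, so we take $k$ algebraically closed. Write $t(v)=v-\alpha_t(v)\alpha_t^\vee$ for $t\in T$. Distinct reflections have non-proportional roots and non-proportional coroots \cite[\S1]{S3}.

Let $s\neq t$ in $S$, let $m$ be the order of $st$, and put $a_{st}=\alpha_t(\alpha_s^\vee)$. If $m=2$, then $a_{st}=a_{ts}=0$. If $m>2$, then $a_{st}a_{ts}=2+\zeta+\zeta^{-1}$, where $\zeta^{\pm1}$ are the eigenvalues of $st$ on the plane spanned by the two coroots. We have $\zeta\ne-1$, since otherwise $(st)^2$ would be a transvection. So either $\zeta$ has order $m$, or $\zeta=1$ and $m=p$ (read $m=\infty$ if $p=0$).

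Consequently, if the Coxeter graph is a tree with finite labels, we can rescale the roots so that the Cartan matrix $(a_{st})$ is a specialization of the usual one. We take the latter to be integral for finite and affine Weyl groups. For $W$ finite and irreducible, the Cartan matrix is singular only in type $A_n$ with $p\mid n+1$, in type $I_2(p)$, and in type $E_6$ with $p=3$.

\subsection{Flags}
Let $R=S(V^*)$, with $V^*$ in degree $2$, and let $Q$ be its field of fractions. Bimodules are graded and finitely generated on each side. We write $MM'$ for $M\otimes_RM'$, and \emph{free} means graded free as a right $R$-module. For $t\in T$ put $B_t=R\otimes_{R^t}R(1)$. For a word $\un w=(s_1,\dots,s_m)$ in $S$ put $B_{\un w}=B_{s_1}\cdots B_{s_m}$. \emph{Soergel bimodules} are the direct summands of sums of shifts of these Bott--Samelson bimodules. Let $R_x$ be the right module $R$, with left action given by $mf=x(f)m$.

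Call $M$ \emph{admissible} if it is torsion-free on the right and
$$M\otimes_RQ=\bigoplus_{w\in W}M_Q^w,\qquad\text{where } mf=w(f)m \text{ on } M_Q^w .$$
For $C\subset W$ put $\Gamma_CM=M\cap\bigoplus_{w\in C}M_Q^w$. The \emph{stalk} at $w$ is $M^w=M/\Gamma_{W\setminus w}M$. An \emph{ideal} of $W$ is a subset closed downwards in the Bruhat order. An admissible $M$ \emph{has a flag} if, for every ideal $C$ and every maximal $x\in C$, the quotient $\Gamma_CM/\Gamma_{C\setminus x}M$ is a sum of shifts of $R_x$. This is Soergel's category $\F_\nabla$. We use the following results of \cite[\S\S5--6]{S3}.
\begin{enumerate}[(S1)]
\item If $M$ has a flag, the quotient above is canonically independent of $C$. The multiplicities define the \emph{character} of $M$.
\item If $M$ has a flag, so do $B_sM$ and $MB_s$, and their characters depend linearly on that of $M$. Soergel bimodules have flags and free stalks.
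\item If $B$ is a Soergel bimodule and $M$ has a flag, then $\Hom(B,M)$ is free, and its graded rank depends linearly on the character of $M$.
\item The duality $D=\Hom_{-R}(-,R)$ satisfies $DB_{\un w}\cong B_{\un w}$. Up to shift, the indecomposable Soergel bimodules are indexed by $W$.
\end{enumerate}
A short exact sequence of bimodules with flags is \emph{strict} if the characters add up. An example is $0\to\Gamma_CM\to M\to M/\Gamma_CM\to0$ for an ideal $C$. Tensoring with $B_{\un w}$ preserves strictness. The left exact functors $\Gamma_C$ (for $C$ an ideal) and $\Hom(B,-)$ are exact on strict sequences, as one sees by comparing Hilbert series.

\subsection{Earlier work}
Besides the results quoted in the introduction, Patimo \cite{P} found two examples, for infinite groups, in which Hom does not commute with specialization to Soergel modules. By Corollary \ref{modules}, freeness fails for these groups. One of them is a word of length six in the universal Coxeter group of rank three.

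Several of our tools have predecessors. The kernel and cokernel in Lemma \ref{partial} are the partial traces studied in type $A$ in \cite{GHMN} and in type $B$ in \cite{C}. Proposition \ref{transfer} is an algebraic substitute for the comparison with the Springer sheaf in \cite{WW}. Hochschild homology of the Soergel category with coefficients in itself was computed in \cite{EL,GHW}. For Weyl groups in characteristic zero, the appearance of exterior powers of $V$ as isotypic components is known from geometry \cite{WW,Tr}. The lattices $L_x$ of Section 4 are algebraic versions of Braden's hyperbolic stalks \cite{Br}. Lemma \ref{walk} is a variant of the specialization in \cite{M}.

\section{Extensions between Soergel bimodules}

\subsection{}
All Ext groups are taken over $R\otimes R$.

\begin{prob}
Decide when $\Ext^*(B_{\un u},B_{\un w})$ is free, and find a basis.
\end{prob}

Put $\HH^a(M)=\Ext^a(R,M)$. The functor $B_s\otimes_R-$ is exact and self-adjoint \cite[Lemme 3.3]{L1}. Hence, if $\un u^{\rm op}$ is the reversed word,
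\begin{equation}\label{adj}
\Ext^a(B_{\un u},B_{\un w})\cong \HH^a(B_{\un u^{\rm op}}B_{\un w})
\end{equation}
as right $R$-modules. It is therefore enough to study $\HH^*(B_{\un w})$.

Let $\xi_1,\dots,\xi_r$ be a basis of $V$, placed in degree $-2$, and let $\varpi_1,\dots,\varpi_r$ be the dual basis. Put $\varphi_j(m)=\varpi_jm-m\varpi_j$. Then $\HH^*(M)$ is the cohomology of the Koszul complex $\Lambda^\bullet V\otimes M$ with differential $\sum_j\xi_j\wedge\varphi_j$. Up to shift, $\HH^a(M)$ is the Hochschild homology group $\HH_{r-a}(R,M)$. For admissible $M$ we have
\begin{equation}\label{generic}
\HH^a(M)\otimes_RQ=\Lambda^aV\otimes M_Q^1 .
\end{equation}
So if $\HH^a(M)$ is torsion-free, the map $M\to M^1$ identifies it with a submodule of $\Lambda^aV\otimes M^1$.

\begin{lem}\label{ext}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of admissible bimodules. If $\HH^*(M')$ and $\HH^*(M'')$ are free, so is $\HH^*(M)$.
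\end{lem}

\begin{proof}
By \eqref{generic} the connecting maps vanish over $Q$. Their targets are free, so they vanish.
\end{proof}

\subsection{}
For $I\subset S$, let $\F_I$ be the class of admissible bimodules having a finite filtration by shifts of Bott--Samelson bimodules of words in $I$. Let $y$ be minimal in $W_Iy$. Let $C\supset W_Iy$ be a union of cosets $W_Iw$ such that $C$ and $C\setminus W_Iy$ are ideals. Put $G_y(M)=\Gamma_CM/\Gamma_{C\setminus W_Iy}M$. This functor is exact on strict sequences.

\begin{lem}\label{coset}
If $x$ is minimal in $W_Ix$, then $G_y(R_xB_{\un w})R_{y^{-1}}\in\F_I$.
\end{lem}

\begin{proof}
This is clear for the empty word. Let $\un w=(s,\un w')$. If $xs\notin W_Ix$, then $xs$ is minimal in its coset. The bimodule $R_xB_s$ is a strict extension of shifts of $R_x$ and $R_{xs}$, in some order. We tensor with $B_{\un w'}$, apply $G_y$ and conclude by induction. Otherwise $xs=tx$ with $t\in I$, and $R_xB_s\cong B_tR_x$. Since $B_t\otimes_R-$ commutes with $\Gamma_{C'}$ whenever $tC'=C'$, it commutes with $G_y$, and induction applies again.
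\end{proof}

\subsection{}
For $z,z'\in V$, let $M_{z,z'}$ be the completion of $M$ at $(z,z')\in V\times V$. The Koszul complex of $M_{z,z}$ computes the completion of $\HH^*(M)$ at $z$.

\begin{lem}\label{walk}
Let $\un w=(s_1,\dots,s_m)$. The bimodule $(B_{\un w})_{z_0,z_m}$ is a direct sum indexed by the walks $z_0,z_1,\dots,z_m$ with $z_i\in\{z_{i-1},s_iz_{i-1}\}$. The summand of a walk is the completion of $M_1\cdots M_m$, where $M_i=B_{s_i}$ if $s_i$ fixes $z_{i-1}$, $M_i=R_{s_i}$ if $z_i\ne z_{i-1}$, and $M_i=R$ otherwise. This product has the form $R_yB_{t_1}\cdots B_{t_j}$, where $yz_m=z_0$ and the $t_l$ are reflections fixing $z_m$.
\end{lem}

\begin{proof}
We have $(MM')_{z,z''}=\bigoplus_{z'}M_{z,z'}\otimes M'_{z',z''}$, the tensor product being over the completion of $R$ at $z'$. The bimodule $B_s$ is the ring of functions on the union of the graphs of $1$ and $s$, and these graphs meet only over $V^s$. For the last assertion use $B_tR_y\cong R_yB_{y^{-1}ty}$.
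\end{proof}

\subsection{}
For $W$ finite put $\Delta_W=\prod_{t\in T}\alpha_t$ and $\partial_W=\Delta_W^{-1}\sum_w\sgn(w)w$. We say that $W$ \emph{satisfies} (D) if $\partial_W(g)=1$ for some $g\in R$. Write $R^I=R^{W_I}$. If $\partial_{W_I}(g)=1$ and $h\in R^I$, then
\begin{equation}\label{dem}
\partial_W(gh)=\sum_{y\in W/W_I}y\bigl(h\,\Delta_{W_I}/\Delta_W\bigr).
\end{equation}
The next lemma is essentially due to Demazure \cite{D} and Soergel \cite{S1}.

\begin{lem}\label{longest}
If $W$ satisfies \textup{(D)}, then $R$ is free of rank $|W|$ over $R^W$, and $Z=R\otimes_{R^W}R$ is a Soergel bimodule.
\end{lem}

\begin{proof}
Let $\partial_w$ be the Demazure operators, and let $w_0$ be the longest element. Up to nonzero scalars, $\partial_u\partial_v$ is $\partial_{uv}$ if the lengths add and $0$ otherwise, and $\partial_{w_0}=\partial_W$. These identities specialize from characteristic zero \cite[Ch.~IV]{Hi}, by \S\ref{cartan}. The $\partial_w$ span a ring $\mathcal N=\sum R\partial_w=\sum\partial_wR$.

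Take $g$ homogeneous and put $g_v=\partial_{v^{-1}w_0}g$. The matrix $(\partial_ug_v)$ is triangular, with nonzero scalars on the diagonal. So the $g_v$ form a basis of $Q$ over $Q^W$, and the coordinates of any $f\in R$ lie in $R\cap Q^W$. Thus the $g_v$ form a basis of $R$ over $R^W$, and $\mathcal N=\End_{R^W}(R)$.

Now $R\partial_{w_0}R$ is a two-sided ideal of this matrix ring, and it contains a surjection $R\to R^W$. So it is the whole ring. The map $Z\to\mathcal N$, $f\otimes f'\mapsto f\partial_{w_0}f'$, is therefore surjective, and it is bijective by comparison of ranks. If $\un w_0=(s_1,\dots,s_m)$ is reduced, this map factors through the map $B_{\un w_0}\to\mathcal N$ given by
$f_0\otimes\cdots\otimes f_m\mapsto f_0\partial_{s_1}f_1\cdots\partial_{s_m}f_m$.
Hence a shift of $Z$ is a summand of $B_{\un w_0}$.
\end{proof}

\section{Construction of the light leaves at an element}

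\subsection{}
Fix a reduced word $\un y$ for each $y\in W$. To a subexpression $e\in\{0,1\}^m$ of a word $\un u$, with product $y$, Libedinsky attaches a light leaf $B_{\un u}\to B_{\un y}$. Let $\lambda_e:B_{\un y}\to B_{\un u}$ be its dual under $D$. We use two properties. The first holds by construction. The second follows from the double leaves theorem \cite{L2,EW,A}, and for $x=1$ it is dual to \cite[Th.~5.1]{L1}.
\begin{enumerate}[(L1)]
\item If $\un u=\un u'\un u''$, and the part of $e$ in $\un u'$ has product $y'$, then $\lambda_e$ factors through a map $g\otimes1$ with $g:B_{\un y'}\to B_{\un u'}$.
\item The elements $\lambda_e(1\otimes\cdots\otimes1)$, for $e$ with product $x$, give a basis of $\Gamma_{\le x}B_{\un u}/\Gamma_{<x}B_{\un u}$.
\end{enumerate}

Fix $\un w=(s_1,\dots,s_m)$ and put $B=B_{\un w}$. Let $\Sub(\un w)$ be the set of subexpressions of $\un w$ with product $1$.

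\begin{defn}
For $x\in W$ and $e\in\Sub(\un w)$, the \emph{light leaf at $x$} is the morphism $f_{x,e}=\lambda_{(1,\dots,1,e)}:B_{\un x}\to B_{\un x}B$.
\end{defn}

With $x_i=xs_1^{e_1}\cdots s_i^{e_i}$, its degree is
$$\df_x(e)=\#\{i: e_i=0,\ x_is_i>x_i\}-\#\{i:e_i=0,\ x_is_i<x_i\}.$$

\subsection{}
Let $Y$ be a Soergel bimodule. A morphism $f:Y\to YB$ induces maps $Y^w\to Y^w\otimes_RB^1$ of free modules. Let $\tr_w(f)\in B^1$ be their traces. Note that $\tr_w(f_{x,e})=0$ unless $w\le x$.

Let $L_x\subset B^1$ be the image of $\Gamma_{x^{-1}C}B$, where $C$ is an ideal in which $x$ is maximal. As a right module, $L_x=\Gamma_C(R_xB)/\Gamma_{C\setminus x}(R_xB)$. So $L_x$ is free and independent of $C$, and its rank is $|\Sub(\un w)|$.

\begin{lem}\label{leaves}
The elements $\tr_x(f_{x,e})$, for $e\in\Sub(\un w)$, form a basis of $L_x$.
\end{lem}

\begin{proof}
Tensor the strict sequence $0\to\Gamma_{<x}B_{\un x}\to B_{\un x}\to R_x\to0$ (shifts omitted) with $B$. We obtain a surjection from $\Gamma_{\le x}(B_{\un x}B)/\Gamma_{<x}(B_{\un x}B)$ onto $L_x$. It sends the basis element of (L2) attached to $(1,\dots,1,e)$ to $\tr_x(f_{x,e})$. It kills the other basis elements by (L1), because $\Hom(B_{\un y'},R_x)=0$ for $y'<x$. So our elements generate $L_x$, and their number is its rank.
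\end{proof}

\begin{defn}
For $W$ finite, $\eta\in\Lambda^aV$, $x\in W$ and $e\in\Sub(\un w)$, put
$$\Theta(\eta,x,e)=\sum_{w\le x}\sgn(w)\,w^{-1}(\eta)\otimes\tr_w(f_{x,e})\in\Lambda^aV\otimes B^1 .$$
\end{defn}

\subsection{}\label{tower}
Suppose that $W$ has type $A_n$, $B_n$ or $I_2(m)$, and that the simple coroots are independent. Number $S=\{\sigma_1,\dots,\sigma_n\}$ so that $W_j=\langle\sigma_1,\dots,\sigma_j\rangle$ has type $A_j$, respectively $B_j$ (with $B_1=A_1$), in the first two cases. Take $\xi_j=\alpha_{\sigma_j}^\vee$ for $j\le n$. For $j>n$ put $W_j=W$; then $\varpi_j$ is $W$-invariant.

For $W$ finite, let $\delta_j$ be the longest of the minimal representatives of $W_j/W_{j-1}$. For $\e\in\{0,1\}^r$ put
$$x_\e=\delta_r^{\e_r}\cdots\delta_1^{\e_1},\qquad \xi_\e=\xi_r^{\e_r}\wedge\cdots\wedge\xi_1^{\e_1},\qquad|\e|=\textstyle\sum_j\e_j .$$
Order the $\e$ lexicographically, comparing $\e_r$ first. The \emph{leading term} of $\sum\xi_\e\otimes\omega_\e$ is its nonzero term with the largest $\e$.

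\section{The theorems and their proofs}

\begin{thm}\label{free}
The modules $\Ext^a(B,B')$ are free, for all $a$ and all Soergel bimodules $B,B'$, if and only if the following conditions hold.
\begin{enumerate}[\upshape(a)]
\item Every irreducible component of $W$ is finite or infinite dihedral.
\item The simple coroots are linearly independent.
\item If $p=3$, no component has type $E_6$, $E_7$, $E_8$, $F_4$ or $H_4$. If $p=5$, no component has type $E_8$ or $H_4$.
\end{enumerate}
\end{thm}

Conditions (b) and (c) are automatic if $W$ is finite and $|W|\ne0$ in $k$. In the next two statements $B=B_{\un w}$, and $\HH^a(B)$ is viewed inside $\Lambda^aV\otimes B^1$. By \eqref{adj}, they apply to all the groups $\Ext^a(B_{\un u},B_{\un w})$.

\begin{thm}\label{basis}
Let $W$ be finite of type $A_n$, $B_n$ or $I_2(m)$, with independent simple coroots. For every $\e\in\{0,1\}^r$ and $e\in\Sub(\un w)$ there is a class in $\HH^{|\e|}(B)$, homogeneous of degree $\df_{x_\e}(e)-2|\e|$, with leading term
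$$\xi_\e\otimes\tr_{x_\e}(f_{x_\e,e}).$$
Any choice of such classes is a basis of $\HH^*(B)$.
\end{thm}

For $\e=0$ these classes are Libedinsky's light leaves. For $t\in T$, let $E_t$ be the set of elements of $B^1$ which lie in the image of $\Gamma_1B$ after localization at the prime $(\alpha_t)$. We let $W$ act on $\Lambda^aV\otimes B^1$ through the first factor.

\begin{thm}\label{gen}
Let $W$ be finite and assume \textup{(b)} and \textup{(c)}. Then
\begin{equation}\label{log}
\HH^a(B)=\{\omega\in\Lambda^aV\otimes B^1:\ \omega+t\omega\in\Lambda^aV\otimes E_t\text{ for all }t\in T\}.
\end{equation}
If $|W|\neq0$ in $k$, this free module is generated by the elements $\Theta(\eta,x,e)$.
\end{thm}

This section proves everything except the necessity in Theorem \ref{free}.

\subsection{}\label{chain}
We start in the situation of \S\ref{tower}, allowing $m=\infty$. Write $\F_j$ for $\F_{\{\sigma_1,\dots,\sigma_j\}}$, and fix $j\le n$. The minimal representatives of $W_{j-1}\backslash W_j$ form a chain $y_0<y_1<\cdots$ with $\ell(y_i)=i$. Every coset other than $W_{j-1}$ contains exactly one reflection $t$, and $\varpi_j(\alpha_t^\vee)\ne0$. Indeed, in types $A$ and $B$ the coefficient of $\xi_j$ in the corresponding positive coroot is $1$ or $2$. In the dihedral case with $j=2$, the coroot $\alpha_t^\vee$ is not proportional to $\xi_1$.

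So the stabilizer of $\varpi_j$ in $W_j$ is $W_{j-1}$, and the forms $\mu_i=y_i^{-1}(\varpi_j)$ are distinct. Each simple reflection of $W_j$ sends $\mu_i$ to $\mu_i$ or to $\mu_{i\pm1}$.

If $W_j$ is finite and there are $d$ cosets, then $\prod_{i>0}(\mu_0-\mu_i)$ is a nonzero multiple of $\Delta_{W_j}/\Delta_{W_{j-1}}$. Apply \eqref{dem} with $h=\varpi_j^{d-1}$, and use the identity $\sum_i\mu_i^{d-1}/\prod_{l\ne i}(\mu_i-\mu_l)=1$. By induction on $j$, we find that \emph{$W_j$ satisfies} (D).

\begin{lem}\label{partial}
For $M\in\F_j$, the map $\varphi_j:M\to M$ has kernel $\Gamma_{W_{j-1}}M$ and cokernel $M/\Gamma_{W_j\setminus W_{j-1}}M$. Both lie in $\F_{j-1}$.
\end{lem}

\begin{proof}
On $M_Q^w$ the map $\varphi_j$ is zero if $w\in W_{j-1}$ and invertible otherwise. This gives the formula for the kernel. It also gives the formula for the cokernel, once we know that the cokernel is torsion-free.

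First let $M$ be a Bott--Samelson bimodule. Its kernel lies in $\F_{j-1}$ by Lemma \ref{coset}. View $M$ as an $R[X]$-module, where $R$ acts on the right and $X$ is left multiplication by $\varpi_j$. Put $F_i=\prod_{l\le i}(X-\mu_l)$, $F_{-1}=1$, and $P_i=R[X]/(F_i)$. We claim that $M$ is a sum of shifts of modules $P_i$. Since $R=P_0$, it suffices to decompose $P_i\otimes_{R^s}R$ for a simple reflection $s\in W_j$.

If $s$ permutes $\mu_0,\dots,\mu_i$, then $F_i\in R^s[X]$, and we obtain two copies of $P_i$. Otherwise $s$ exchanges $\mu_i$ and $\mu_{i+1}$, and $F_{i\pm1}\in R^s[X]$. Both $(1,X-\mu_i)$ and $(1,X-\mu_{i+1})$ are bases of $R[X]$ over $R^s[X]$. By the second, the ideal $(F_i)$ is spanned by $F_{i-1}\cdot(X-\mu_i)$ and $F_{i+1}$. By the first, $P_i\cong R^s[X]/(F_{i+1})\oplus R^s[X]/(F_{i-1})$ up to shifts. This proves the claim.

Since $\varphi_j=X-\mu_0$, its cokernel is free. By (S4) the cokernel is therefore dual to the kernel, and it lies in $\F_{j-1}$.

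For general $M$, apply the snake lemma along a filtration. The connecting maps vanish over $Q$ and have free targets, so they vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Let $K_j(M)$ be the Koszul complex of $\varphi_1,\dots,\varphi_j$ on $M$. For $j>n$ put $\F_j=\F_n$; then $\varphi_j=0$ and Lemma \ref{partial} is trivial. For $\e\in\{0,1\}^j$ put
$$\Omega_\e=\{1\}\cup\bigcup_{\e_i=1}(W_i\setminus W_{i-1}).$$
We prove two statements for $M\in\F_j$, by induction on $j$.
\begin{enumerate}[(i)]
\item $H^*K_j(M)$ is free, and so embeds in $\Lambda(\xi_1,\dots,\xi_j)\otimes M^1$.
\item The coefficients of $\xi_\e$ in the classes having no larger term form exactly the image of $\Gamma_{\Omega_\e}M$ in $M^1$.
\end{enumerate}
Both are clear for $j=0$. The complex $K_j(M)$ contains $K_{j-1}(\ker\varphi_j)$, and the quotient is quasi-isomorphic to $\xi_j\wedge K_{j-1}(\coker\varphi_j)$. With $\nu=\dim M_Q^1$, these three complexes have cohomology of total rank $2^j\nu$, $2^{j-1}\nu$ and $2^{j-1}\nu$. So the connecting maps vanish over $Q$. By Lemma \ref{partial} and induction their targets are free, so they vanish. We obtain an exact sequence
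$$0\to H^*K_{j-1}(\ker\varphi_j)\to H^*K_j(M)\to\xi_j\wedge H^*K_{j-1}(\coker\varphi_j)\to0,$$
compatible with the maps to $M^1$. This gives (i), and (ii) follows from the formulas of Lemma \ref{partial}. Statement (i) also holds in type $I_2(\infty)$.

Next, $x_\e\Omega_\e$ is an ideal in which $x_\e$ is maximal. Suppose by induction that we have the ideal $C'\subset W_{j-1}$, with maximal element $x'$. Nothing changes if $\e_j=0$. If $\e_j=1$, the new set has complement $\delta_j(W_{j-1}\setminus C')$ in $W_j$. This complement is closed upwards, because $\delta_jW_{j-1}$ is the top coset and is isomorphic to $W_{j-1}$ as a poset. The same holds with $C'\setminus x'$ in place of $C'$, so $\delta_jx'$ is maximal.

Thus, for $M=B$ and $j=r$, the module in (ii) is $L_{x_\e}$. Lemma \ref{leaves} finishes the proof.
\end{proof}

\subsection{}
The following proposition is the main step for the other finite groups.

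\begin{prop}\label{transfer}
Let $W$ be finite and $I\subset S$. Suppose that $W_I$ satisfies \textup{(D)}, that $\HH^*(B_{\un u})$ is free for every word $\un u$ in $I$, and that $d=[W:W_I]$ is nonzero in $k$. Then $\HH^*(B_{\un w})$ is free for every word $\un w$ in $S$.
\end{prop}

\begin{proof}
Taking $h=\Delta_W/\Delta_{W_I}$ in \eqref{dem} shows that $W$ satisfies (D). By Lemma \ref{longest}, $Z=R\otimes_{R^W}R$ and $R\otimes_{R^I}R$ are Soergel bimodules. Moreover $R^I$ is a summand of $R$ over $R^I$. So it is free of rank $d$ over $R^W$, and $Z'=R^I\otimes_{R^W}R$ is a summand of $Z$ as an $(R^I,R)$-bimodule.

Let $P$ be a Soergel bimodule having $Z$ and all the indecomposable Soergel bimodules as summands, up to shift. Put
$$H(M)=\Hom_{R^I\otimes R}(P,M)=\Hom_{R\otimes R}(R\otimes_{R^I}P,M).$$
The second expression shows that $H$ is exact on strict sequences. Let $B=B_{\un w}$. Consider the algebra $A=H(P)$ and the $A$-bimodule $N=H(PB)$. The right action of $R$ on $PB$ commutes with both actions of $A$ on $N$. It makes
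$$\HH_*(A,N)=\Tor_*^{A^e}(A,N),\qquad A^e=A\otimes_kA^{\rm op},$$
into a graded $R$-module. We show that $\HH_*(R,B)$ is a summand of this module, and that this module is free.

\smallskip\noindent\emph{Step 1: the summand.}
Choose a homogeneous right basis $(v_i)$ of $P$ made of $d$ elements $z\otimes1$ forming a basis of $Z'$ and of a basis of a complement of $Z'$. Write $a(v_j)=\sum v_ia_{ij}$ for $a\in A$, and $f(v_j)=\sum v_i\otimes f_{ij}$ for $f\in N$. This represents $A$ by matrices over $R$ and $N$ by matrices over $B$, and all products become matrix products. The generalized trace \cite[\S1.2]{Lo}
$$f\otimes a^1\otimes\cdots\otimes a^l\longmapsto\sum f_{i_0i_1}\otimes a^1_{i_1i_2}\otimes\cdots\otimes a^l_{i_li_0}$$
is an $R$-linear map from the Hochschild complex of $(A,N)$ to that of $(R,B)$.

For $c\in R$ and $b\in B$, define $\iota(c)\in A$ and $\iota(b)\in N$ to be zero on the complement, and on $Z'$ by
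$$\iota(c)(z\otimes g)=z\otimes cg,\qquad\iota(b)(z\otimes g)=(z\otimes1)\otimes bg.$$
The second map is well defined because $R^W$ acts centrally on $B$. Their matrices are $c\pi$ and $b\pi$, where $\pi$ is a diagonal idempotent with $d$ entries equal to $1$. So $\iota$ induces an $R$-linear map of Hochschild complexes in the other direction. Its composite with the trace is multiplication by $d$. Hence $\HH_*(R,B)$ is a summand of $\HH_*(A,N)$.

\smallskip\noindent\emph{Step 2: a filtration of $A$.}
List the minimal representatives $y_1,\dots,y_d$ of $W_I\backslash W$ by increasing length. Let $C_i$ be the union of the first $i$ cosets, which is an ideal, and put $G_i=\Gamma_{C_i}/\Gamma_{C_{i-1}}$. The maps $y_i^{-1}:R^I\to R$ are distinct, so morphisms of $(R^I,R)$-bimodules respect the $\Gamma_{C_i}$. In particular $G_i(P)$ is a left $A$-module, and $J_i=H(\Gamma_{C_i}P)$ is a two-sided ideal of $A$. As an $(R^I,R)$-bimodule, $G_i(P)$ is a sum of shifts of $R_{y_i}$. By exactness of $H$,
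\begin{equation}\label{cell}
J_i/J_{i-1}\cong G_i(P)\otimes_RU_i,\qquad U_i=H(R_{y_i}),
\end{equation}
as $A$-bimodules. Here $R$ acts on $U_i$ by right multiplication on $R_{y_i}$.

We claim that for every $M$ with a flag,
\begin{equation}\label{good}
H(M)\otimes_AG_i(P)\xrightarrow{\ \sim\ }G_i(M),\qquad\Tor^A_{>0}(H(M),G_i(P))=0,
\end{equation}
where the first map is evaluation. This holds for $M=P$, hence for all Soergel bimodules. Consider a strict sequence $0\to M'\to M\to M''\to0$. Both $H$ and $G_i$ are exact on it. So the long exact sequence of Tor shows that \eqref{good} passes from $M',M''$ to $M$, and from $M',M$ to $M''$. A shift of $R_x$ is the quotient of $B_{\un x}$ by $\Gamma_{<x}B_{\un x}$, and the latter has a flag involving only $R_y$ with $y<x$. By induction on length, \eqref{good} holds for every $R_x$. It therefore holds for every $M$ with a flag.

\smallskip\noindent\emph{Step 3: the subquotients.}
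Let $B^\vee=B_{\un w^{\rm op}}$. By adjunction $N=\Hom_{R^I\otimes R}(PB^\vee,P)$, and $PB^\vee$ is a summand of a sum of shifts of $P$. So $N$ is projective as a left $A$-module, and $U_i\otimes_AN=H(R_{y_i}B)$. By \eqref{good}, $\Tor_*^{A^e}(G_i(P)\otimes_kU_i,N)$ is concentrated in degree zero, where it equals
$$U_i\otimes_AN\otimes_AG_i(P)=G_i(R_{y_i}B).$$
The action of $R$ through $U_i$ becomes the left action on the factor $B$. The action through $G_i(P)$ becomes the right action, which is also the action through $N$. With these actions we obtain the bimodule $M_i=R_{y_i^{-1}}G_i(R_{y_i}B)$.

Since $G_i(P)$ is free, the Koszul complex $\Lambda^\bullet V^*\otimes G_i(P)\otimes_kU_i$ is a resolution of the $A$-bimodule \eqref{cell}. Its terms are acyclic for $-\otimes_{A^e}N$, as we have just seen. Hence
$$\Tor_*^{A^e}(J_i/J_{i-1},N)\cong\HH_*(R,M_i).$$
By Lemma \ref{coset}, $R_{y_i}M_iR_{y_i^{-1}}\in\F_I$. Conjugation by $R_{y_i}$ only twists Hochschild homology by an automorphism of $R$. So the hypothesis and Lemma \ref{ext} show that $\HH_*(R,M_i)$ is free of finite rank.

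\smallskip\noindent\emph{Step 4: the connecting maps.}
The ring $R^W$ is central in $A$ and acts centrally on $N$. Let $K$ be its field of fractions. Then $K\otimes_{R^W}A$ is the product of the endomorphism rings of the bimodules $\bigoplus_{w\in W_Iy_i}P_Q^w$. So the filtration $(J_i)$ splits over $K$ as a filtration of bimodules. The connecting maps
$$\Tor_l^{A^e}(J_i/J_{i-1},N)\to\Tor_{l-1}^{A^e}(J_{i-1},N)$$
therefore vanish over $K$. By induction on $i$ their targets are free, so they vanish and $\Tor_*^{A^e}(J_i,N)$ is free. For $i=d$ we find that $\HH_*(A,N)$ is free of finite rank. A graded summand of such a module is free.
\end{proof}

\subsection{}
\begin{proof}[Proof of sufficiency in Theorem \ref{free}]
Assume (a), (b) and (c), and suppose first that $W$ is irreducible. Types $A$, $B$ and $I_2(m)$ with $m\le\infty$ were treated in \S\ref{chain}. If $|W|\ne0$ in $k$, apply Proposition \ref{transfer} with $I=\emptyset$. In the remaining cases, apply it with the following parabolic subgroups. They satisfy its hypotheses by \S\ref{chain}.
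$$\begin{array}{c|cccccc}
W&D_n&E_6&E_7&E_8&H_3&H_3\\
p&\text{odd}&5&5,\,7&7&3&5\\\hline
W_I&A_{n-1}&A_4&A_6&A_6&A_2&I_2(5)\\
{[W:W_I]}&2^{n-1}&432&576&138240&20&12
\end{array}$$

Now let $W=W'\times W''$, and choose a basis of $V$ containing the simple coroots. We have $B_{\un w}\cong B'B''$, where $B'$ and $B''$ come from words for the two factors. If $\xi_j$ is a simple coroot of $W'$, then $\varpi_j$ is $W''$-invariant, so $\varphi_j$ vanishes on $B''$ and acts on $B'B''$ as $\varphi_j\otimes1$. The same holds with the factors exchanged, and the remaining $\varphi_j$ vanish. Up to an exterior algebra, the Koszul complex of $B'B''$ is thus a tensor product over $R$ of two complexes. By induction on the number of components, both have free terms and free cohomology on each side. The K\"unneth formula concludes the proof.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{gen}]
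Call $z\in V$ \emph{mild} if its stabilizer is trivial or equal to $\{1,t\}$ for some $t\in T$. By reflection faithfulness, every irreducible hypersurface contains a mild point. So membership in a free submodule of full rank can be tested after completion at the mild points. This applies to $\HH^a(B)\subset\Lambda^aV\otimes B^1$ and to $L_x\subset B^1$.

If $z$ has trivial stabilizer, Lemma \ref{walk} shows that $B_{z,z}$ is a sum of completions of $R$, and no condition arises. Let $z$ have stabilizer $\{1,t\}$. Then $B_{z,z}$ is a sum of completions of $R$, $R_t$ and $B_t$. The bimodule $R_t$ cannot occur, because $\HH^r(R_t)=R/(\alpha_t)$ is torsion. The image of $\Gamma_1B_t$ is $\alpha_tB_t^1$. So at $z$ the module $E_t$ agrees with $\Gamma_1B$, and $E_{t'}$ agrees with $B^1$ for $t'\ne t$. The Koszul complex gives
$$\HH^*(B_t)=\bigl(\Lambda V^t\otimes\Gamma_1B_t\bigr)\oplus\bigl(\alpha_t^\vee\wedge\Lambda V^t\otimes B_t^1\bigr).$$
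Since $(1+t)/2$ is the projection onto $\Lambda V^t$, this proves \eqref{log}.

At the same point $z$, the module $L_x$ agrees with $B^1$ if $xt<x$, and with $\Gamma_1B$ if $xt>x$. Hence
\begin{equation}\label{Lx}
L_x=\bigcap_{xt>x}E_t .
\end{equation}
Let $\mathcal M$ be the module of families $(m_w)_{w\in W}$ in $B^1$ such that $m_w-m_{wt}\in E_t$ for all $w$ and $t$.

We claim that $(\tr_wf)_w\in\mathcal M$ for every $f:Y\to YB$ with $Y$ Bott--Samelson. Complete at a point $z$ with stabilizer $\{1,t\}$. By Lemma \ref{walk}, $Y_{wz,z}$ is a sum of completions of $R_w$, $R_{wt}$ and $R_wB_t$. Only the diagonal blocks of $f$ contribute to the traces. So we may replace $Y$ by one of these three bimodules, and $B$ by $R$ or $B_t$. If $B=R$ there is nothing to prove. Let $B=B_t$. If $Y=R_w$ or $R_{wt}$, then $f$ lands in $Y\Gamma_1B_t$, and both traces are divisible by $\alpha_t$. If $Y=R_wB_t$, the map $Y\to YB_t^1\cong Y$ is multiplication by a function on the union of the graphs of $w$ and $wt$. Its two components agree modulo $\alpha_t$. This proves the claim.

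The families $(\tr_wf_{x,e})_w$ generate $\mathcal M$. Indeed, if $x$ has maximal length in the support of $m\in\mathcal M$, then $m_x\in L_x$ by \eqref{Lx}. By Lemma \ref{leaves} we can remove $x$ from the support, changing only the $m_w$ with $w<x$.

Define $\theta:\Lambda^aV\otimes\mathcal M\to\Lambda^aV\otimes B^1$ by $\theta(m)=\sum_w\sgn(w)w^{-1}m_w$. Pairing the terms $w$ and $wt$ gives
$$(1+t)\theta(m)=\sum_{\{w,wt\}}\sgn(w)(1+t)w^{-1}(m_w-m_{wt})\in\Lambda^aV\otimes E_t.$$
So $\theta$ takes values in $\HH^a(B)$. Conversely, let $\omega\in\HH^a(B)$. By \eqref{log}, the family $m_w=\sgn(w)w\omega$ lies in $\Lambda^aV\otimes\mathcal M$, and $\theta(m)=|W|\,\omega$. If $|W|\ne0$, the map $\theta$ is therefore onto $\HH^a(B)$. It sends the generators above to the elements $\Theta(\eta,x,e)$.
\end{proof}

\section{Failure of freeness in the remaining cases}

\subsection{}
We use two obstructions. Call $z\in V$ a \emph{bad point} if it lies on no reflecting hyperplane and is fixed by some $y\ne1$. Such points are closely related to Steinberg's characterization of torsion primes \cite{St}.

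\begin{lem}\label{bad}
If there is a bad point $z$, then $\HH^r(B_{\un y})$ is not free.
\end{lem}

\begin{proof}
The walk along $\un y$ which moves at every step starts and ends at $z$. By Lemma \ref{walk}, $(R_y)_{z,z}$ is a summand of $(B_{\un y})_{z,z}$. But $\HH^r(R_y)$ is the ring of functions on $V^y$, which is torsion and is nonzero at $z$.
\end{proof}

\begin{lem}\label{count}
Let $t_1,\dots,t_m$ be reflections of a vector space of dimension $r$, and let $\nu$ be the number of subsequences with product $1$. If $\HH^*(B_{t_1}\cdots B_{t_m})$ is free, then the absolute values of the coefficients of $(1-X)^r(1+X)^m$ have sum at most $2^r\nu$.
\end{lem}

\begin{proof}
Up to a signed monomial factor, this polynomial is the alternating sum of the graded ranks of the terms of the Koszul complex. If the cohomology is free, it is also the alternating sum of the graded ranks of the cohomology groups. Their total rank is $2^r\nu$, by \eqref{generic}.
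\end{proof}

From now on we assume that all the $\HH^*(B_{\un w})$ are free, and we deduce (a), (c) and (b) in turn. The assumption passes to parabolic subgroups. Let $\widetilde V$ be the vector space with the simple coroots as a formal basis, on which $W$ acts through the Cartan matrix. The map $\widetilde V\to V$ is equivariant, and we regard the roots also as forms on $\widetilde V$.

\subsection{}
We prove (a). Suppose that $W$ is irreducible and infinite, with $n\ge3$.

\smallskip\noindent\emph{Case 1: $W$ is not affine.}
Then $W$ contains a non-abelian free group \cite{dlH}, so it is not amenable. Consider the random walk on $W$ with steps $s^e$, where $s\in S$ and $e\in\{0,1\}$ are uniform and independent. By Kesten's theorem \cite{Ke}, there is $\rho<1$ such that the return probability at time $m$ is at most $\rho^m$. This probability is the average of $2^{-m}|\Sub(\un w)|$ over the words of length $m$. So some word of length $m$ has $|\Sub(\un w)|\le(2\rho)^m$.

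Choose a complex number $X\ne1$ with $|X|=1$ and $|1+X|>2\rho$. Lemma \ref{count} gives
$$|1-X|^r\,|1+X|^m\le2^r(2\rho)^m\quad\text{for all }m,$$
which is false for large $m$.

\smallskip
Now let $W$ be affine. By \S\ref{cartan}, the Cartan matrix can be rescaled to that of an untwisted affine Lie algebra, except in type $\widetilde A_{n-1}$. There the graph is a cycle, and a parameter $q\in k^\times$ remains on one edge. The usual matrix corresponds to $q=1$.

\smallskip\noindent\emph{Case 2: the usual Cartan matrix.}
If $p>0$, then $W$ acts on $\widetilde V$ through a finite group. So some translation $y\ne1$ fixes all the coroots. Then $(y-1)^2=0$ on $V$, so $y^p=1$, contradicting faithfulness. Thus $p=0$.

The translation by $\lambda$ acts on $\widetilde V$ by $z\mapsto z-(z|\lambda)\kappa$, where $\kappa$ is the canonical central element \cite[\S6.5]{Kac}. Take a regular element $z$ of the finite coroot lattice. No root of $W$ vanishes on it. The lattice has rank $n-1\geq2$, so some translation $\lambda\ne0$ is orthogonal to $z$. The image of $z$ in $V$ is a bad point.

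\smallskip\noindent\emph{Case 3: type $\widetilde A_{n-1}$ with $q\neq1$.}
The Cartan determinant $2-q-q^{-1}$ is nonzero, so $V=k^n\oplus V^W$. In suitable coordinates, $s_i$ exchanges $v_i$ and $v_{i+1}$ for $1\le i<n$, and $s_0$ sends $(v_1,v_n)$ to $(qv_n,q^{-1}v_1)$. Let $z=(0,0,0,1,\dots,1)$, let $u=s_3\cdots s_{n-1}$, and let $t=us_0u^{-1}$. Let $\un w$ consist of two copies of the word
$$(s_1,s_2,\ s_3,\dots,s_{n-1},\ s_0,\ s_{n-1},\dots,s_3).$$
There is a walk from $z$ to $z$ along $\un w$ which moves exactly at the letters $s_3,\dots,s_{n-1}$. By Lemma \ref{walk}, the completion of $M=(B_{s_1}B_{s_2}B_t)^2$ is a summand of $(B_{\un w})_{z,z}$. So $\HH^*(M)$ is free at $z$.

The reflections $s_1,s_2,t$ are Coxeter generators of a group of type $\widetilde A_2$, which acts only on the first three coordinates. So $M$ is obtained from a bimodule $M'$ over $k[v_1,v_2,v_3]$ by adjoining variables. It follows that $\HH^*(M')$ is free at the origin. Being graded, it is free.

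Exactly four subsequences of $(s_1,s_2,t,s_1,s_2,t)$ have product $1$: the empty one and the three pairs of equal letters. However,
$$(1-X)^3(1+X)^6=1+3X-8X^3-6X^4+6X^5+8X^6-3X^8-X^9,$$
and $36>2^3\cdot4$. This contradicts Lemma \ref{count}.

\subsection{}
We prove (c). Since $E_7$ and $E_8$ contain $E_6$, it suffices to find a bad point when $(W,p)$ is one of
$$(E_6,3),\quad(F_4,3),\quad(E_8,5),\quad(H_4,3),\quad(H_4,5).$$
Let $c$ be a Coxeter element, of order $h$, and put $y=c^{h/p}$. No exponent of $W$ is divisible by $p$. So in characteristic zero all the eigenvalues of $y$ are primitive $p$-th roots of unity. It suffices to show that no root vanishes identically on $\widetilde V^y$.

In the first three cases, $\widetilde V^*=\mathsf P\otimes k$, where $\mathsf P$ is the weight lattice. A root vanishing on $\widetilde V^y$ lies in $(y-1)\mathsf P+p\mathsf P$. This equals $(y-1)\mathsf P$, because $1+y+\dots+y^{p-1}=0$. Normalize the long roots to have squared length $2$. The minimal squared length in $\mathsf P$ is $4/3$, $1$ and $2$ respectively. Since $|(y-1)v|^2\ge4\sin^2(\pi/p)|v|^2$, every nonzero element of $(y-1)\mathsf P$ has squared length greater than $2$. So it is not a root.

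In type $H_4$ the exponents are $1,11,19,29$. So $y+y^{-1}$ is the scalar $2\cos(2\pi/p)$, which specializes to $2$ in $k$. The Cartan matrix defines a nondegenerate invariant form on $\widetilde V$, for which the coroots are not isotropic. But
$$\bigl((y-1)v,(y-1)v\bigr)=\bigl((2-y-y^{-1})v,v\bigr)=0 .$$
So no coroot lies in $(y-1)\widetilde V=(\widetilde V^y)^\perp$, as required.

\subsection{}
We prove (b). Let $\kappa\ne0$ lie in the kernel of $\widetilde V\to V$. Write $\kappa=\sum\kappa_j$ according to the components of $W$, and discard the components with $\kappa_j=0$. Every root vanishes on $\kappa_j$, so each remaining component has a singular Cartan matrix. By (a), (c) and \S\ref{cartan}, it has type $A_{m-1}$ with $p\mid m$, or it is dihedral with $\zeta=1$. In each component we find a vector $z_j$ on which none of its roots vanishes, and an element $y_j$ with $y_jz_j=z_j+\kappa_j$.

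In type $A_{m-1}$, the space $\widetilde V_j$ is the sum-zero hyperplane of $k^m$, and $\kappa_j=(c,\dots,c)$. Take for $z_j$ the vector with coordinates $a_l+ic$, for $1\le l\le m/p$ and $i\in\mathbb F_p$, where the $a_l$ are distinct modulo $c\,\mathbb F_p$. These coordinates are distinct and have sum zero. Take for $y_j$ a product of $m/p$ cycles, one on each block.

In the dihedral case, normalize $a_{st}=a_{ts}=-2$. Then $\kappa_j=c(\alpha_s^\vee+\alpha_t^\vee)$, and every root restricts to a nonzero multiple of $\alpha_s$ on $\widetilde V_j$. Take $z_j=-\frac c2\alpha_s^\vee$ and $y_j=ts$.

The image of $\sum z_j$ in $V$ is fixed by $\prod y_j\ne1$ and lies on no reflecting hyperplane. It is a bad point. This completes the proof of Theorem \ref{free}.\qed

\section{Application to Soergel modules}

For a Soergel bimodule $B$, let $\overline B=B\otimes_Rk$ be the associated Soergel module. For complex Weyl group data, Hom commutes with this specialization \cite{S1}. This is how \cite{L1} passes from light leaves to category $\mathcal O$. Theorem \ref{free} determines when the same holds in all cohomological degrees.

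\begin{cor}\label{modules}
The natural map
$$\Ext^a_{R\otimes R}(B,B')\otimes_Rk\longrightarrow\Ext^a_R(\overline B,\overline{B'})$$
is bijective for all $a$ and all Soergel bimodules $B,B'$ if and only if conditions \textup{(a)}, \textup{(b)} and \textup{(c)} hold.
\end{cor}

\begin{proof}
Let $F$ be a finite graded free resolution of $B$ over $R\otimes R$. Since $B$ is free on the right, $F\otimes_Rk$ is a free resolution of $\overline B$. So $\mathcal C=\Hom(F,B')$ is a finite complex of free $R$-modules, and $\mathcal C\otimes_Rk$ computes $\Ext_R^*(\overline B,\overline{B'})$. If $H^*(\mathcal C)$ is free, then $\mathcal C$ splits and the map is bijective. Conversely, replace $\mathcal C$ by a minimal complex. If the map is surjective for all $a$, each term has a basis of cocycles, by Nakayama's lemma. Then the differential is zero and $H^*(\mathcal C)$ is free. Now apply Theorem \ref{free}.
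\end{proof}

In particular, Theorem \ref{basis} gives bases of all the Ext groups over $R$ between Bott--Samelson modules in types $A$, $B$ and $I_2$.

\end{document}
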